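\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ck}{C^{\circlearrowright}_k}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Sharp bounds for orientations of random graphs\\ with no directed $k$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k=k(n)\ge3$ and every $p\ge1/n$, we determine up to an absolute constant factor the logarithm of the number of orientations of $G(n,p)$ with no directed cycle of length $k$. For fixed $k$ this proves a conjecture of Campos, Collares and Mota, and for growing $k$ it answers a question of theirs. We also obtain an asymptotic formula in the range where acyclic orientations give the dominant term.
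\end{abstract}

\maketitle

\section{Introduction}

Given a graph $G$ and an oriented graph $\vec H$, let $D(G,\vec H)$ be the number of ways to direct the edges of $G$ without creating a copy of $\vec H$. Erd\H{o}s~\cite{Er} asked for the maximum of this quantity over graphs with $n$ vertices. For large $n$, the answer was found by Alon and Yuster~\cite{AY} when $\vec H$ is a tournament, and by Buci\'c, Janzer and Sudakov~\cite{BJS} when $\vec H$ is a directed odd cycle.

We consider the case in which $G=G(n,p)$ and $\vec H$ is the directed $k$-cycle $\Ck$. For fixed $k$, Allen, Kohayakawa, Mota and Parente~\cite{AKMP} showed that $n^{-1+1/(k-1)}$ is the threshold above which $\log D(G(n,p),\Ck)$ is negligible compared with the number of edges. Above this threshold, Collares, Kohayakawa, Morris and Mota~\cite{CKMM} gave a lower bound of order $n/p^{1/(k-2)}$, and matched it up to polylogarithmic factors when $k=3$. Campos, Collares and Mota then did the same for every fixed $k$.

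\begin{theorem}[\cite{CCM}]
If $k\ge3$ is fixed and $p\gg n^{-1+1/(k-1)}$, then with high probability
\[\log D(G(n,p),\Ck)=\widetilde\Theta\big(n/p^{1/(k-2)}\big).\]
\end{theorem}

Their explicit upper bound is $13\ell n(\log n)^2p^{-1/\ell}$, where $\ell=k-2$, and it requires $p\le(2^8\ell)^{-\ell}$. They conjectured~\cite[Conjecture~6.2]{CCM} that the true order for fixed $k$ is
\begin{equation}\label{eq:conj}
\frac{n}{p^{1/(k-2)}}+n\log n,
\end{equation}
noting that this was open even for triangles. They also asked what happens when $k$ grows with $n$, and in particular when $k\gg\log n$. We settle both problems.

\begin{theorem}\label{thm:order}
Let $k=k(n)\ge3$ and $1/n\le p=p(n)\le1$. With high probability,
\[\log D(G(n,p),\Ck)=\Theta\Big(n\cdot\min\Big\{np,\ \frac1{p^{1/(k-2)}}+pk+\log(np)\Big\}\Big),\]
where the implied constants are absolute.
\end{theorem}

For fixed $k$ and $p\gg n^{-1+1/(k-1)}$, this is the order~\eqref{eq:conj}. For $\log n\le k\le n$ and $p\ge2/n$, it is $n(pk+\log(np))$. The term $n\log(np)$ comes from acyclic orientations, and when it dominates we also find the leading constant.

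\begin{theorem}\label{thm:asymp}
If $k=k(n)\ge3$, $p\ge1/n$ and $p^{-1/(k-2)}+pk=o(\log(np))$, then with high probability
\[\log D(G(n,p),\Ck)=(1+o(1))\,n\log(np).\]
\end{theorem}

For example, if $k$ is fixed and $p\gg(\log n)^{-(k-2)}$, then $G(n,p)$ has $n^{(1+o(1))n}$ orientations without $\Ck$. Both theorems are deduced from a structural result, Proposition~\ref{prop:split}, which finds a small directed separator in every $\Ck$-free orientation of every large induced subgraph of $G(n,p)$.

\section{Outline of the proof of Theorem~\ref{thm:order}}

Throughout, $\ell=k-2$ and logarithms are natural. Directed edges are called arcs, and paths are directed and have no repeated vertices.

\subsection{The proof in~\cite{CCM}}
Suppose that a vertex $v$ is added to an oriented graph $\vec H$. To avoid $\Ck$, no path of length $\ell$ may lead from $N^+(v)$ to $N^-(v)$. If $\vec H$ has many such paths, the container method of Kleitman and Winston~\cite{KW} shows that there are few ways to orient the new edges. If it has few, this fact can itself be used to encode a part of the orientation. We take this dichotomy from~\cite{CCM}, together with the idea of bounding the \emph{expected} number of orientations.

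\subsection{Cuts}
We use the dichotomy in a different way. Call a pair $(Y,Z)$ of vertex sets a cut, roughly speaking, if $|Y|+|Z|$ is almost the number of vertices and the arcs from $Y$ to $Z$ expand poorly. If $\vec H$ has no cut, we show that the expected number of ways to attach a vertex with large in- and out-degree is exponentially \emph{small}. The required paths are built by the method of Friedman and Pippenger~\cite{FP}, which loses no factor depending on $k$. It follows that, with high probability, every $\Ck$-free orientation of every large induced subgraph has a cut.

\subsection{Sketch of the proof}
These cuts have too many backward arcs to be encoded cheaply at every scale. We therefore improve them. If the backward arcs cannot be made much sparser by deleting a few vertices, then paths that repeatedly cross the cut forbid too many edges of $G(n,p)$. The result is a partition $X\cup Y\cup Z$ with $X$ small and with very few arcs, or none, from $Y$ to $Z$. We then recurse on the overlapping sets $X\cup Y$ and $X\cup Z$, as in nested dissection~\cite{LRT}. The choice of the recursion tree accounts for the term $n\log(np)$, and its leaves account for the other two terms.

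\section{The main result}

From now on $1/n\le p\le1$, $G=G(n,p)$ and $D(H)=D(H,\Ck)$. We set
\[d=p^{-1/\ell}+pk,\qquad\lambda=d+\log(np),\qquad\sigma=\lceil1/p\rceil,\qquad\xi_m=\Ex\big[D(G(m,p))\big].\]
Note that $d\ge1$, that $p\sigma\le2$ and that $\lambda/p\to\infty$. The letter $\gamma$ always denotes a positive number that is at most a sufficiently small absolute constant $\gamma_0$. Our goal is the following upper bound.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $C=C(\eps)$ such that, with high probability,
\[\log D(G)\le(1+\eps)\,n\log(np)+Cnd.\]
\end{theorem}

The matching lower bounds are proved in Section~\ref{sec:lower}.

\begin{prop}\label{prop:lower}
There is an absolute constant $c>0$ such that, with high probability,
\[\log D(G)\ge n\log(np)-2n\qquad\text{and}\qquad\log D(G)\ge cn\min\{np,d\}.\]
\end{prop}

These two results, together with the bound $\log D(G)\le e(G)\le pn^2$, which holds with high probability, imply Theorems~\ref{thm:order} and~\ref{thm:asymp}. We now introduce the sets of arcs that are cheap to encode. A set of vertices is \emph{small} if it has at most $\sigma$ elements.

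\begin{definition}
Let $F$ be the arc set of an oriented graph on $U$. We say that $F$ is \emph{$g$-thin} if there are pairwise disjoint small sets $S_1,\dots,S_t\subset U$ and sets $N_1,\dots,N_t\subset U$ such that $|N_i|\le g|S_i|$ for each $i$ and $F\subset\bigcup_iS_i\times N_i$.
\end{definition}

Thinness is preserved by deleting arcs and by increasing $g$ or $U$. We will use the standard inequality
\begin{equation}\label{eq:sum}
\sum_{j\le J}x^j/j!\le(ex/J)^J\qquad(0<J\le x).
\end{equation}

\begin{lemma}\label{lem:thin}
Let $|U|=m$ and $1\le g\le pm$, and put $\tau(g,m)=7gm\log(epm/g)$. Then
\[\sum_F(pe^p)^{|F|}\le e^{\tau(g,m)},\]
where the sum is over all $g$-thin sets on $U$.
\end{lemma}

\begin{proof}
View each $F\cap(S_i\times N_i)$ as a bipartite graph between its tails and separate copies of its heads. In every component choose a spanning tree rooted at a tail. Let $F_1$ consist of the tree arcs whose head is a child of their tail, so that $|F_1|\le\sum|N_i|\le gm$. For each tail that is not a root, record the arc of $F_1$ that enters its parent. The set $F_1$ and these records determine the trees. Every other arc of $F$ joins a tail and a head of the same tree, and there are at most $\sigma gm$ such pairs. Hence
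\[\sum_Fp^{|F|}\le\bigg(\sum_{j\le gm}\binom{m^2}jp^j\bigg)(1+pgm)^m(1+p)^{\sigma gm}.\]
Let $x=(epm/g)^{gm}$. By~\eqref{eq:sum} and the inequality $(epm/g)^g\ge epm$, the three factors are at most $x$, $x^2$ and $x^2$. Finally, $|F|\le\sigma gm$ gives $e^{p|F|}\le x^2$.
\end{proof}

The factor $e^{p|F|}$ is included for the following reason. If $E$ is a set of pairs, then
\begin{equation}\label{eq:avoid}
\mathbb P\big(\text{$F$ lies on edges of $G$, and $G$ has no other edge in $E$}\big)\le(pe^p)^{|F|}e^{-p|E|}.
\end{equation}

The proof of Theorem~\ref{thm:main} rests on two propositions, proved in Sections~\ref{sec:extend} and~\ref{sec:split}. The first is a rough bound on the expectation.

\begin{prop}\label{prop:rough}
For all $\gamma\le\gamma_0$ and all $m$, we have $\log\xi_m\le20\gamma pm^2+\gamma^{-30}dm$.
\end{prop}

To state the second, for $m\ge\gamma_0^{-1000}\lambda/p$ put
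\begin{equation}\label{eq:gamma}
\gamma(m)=\Big(\frac\lambda{pm}\Big)^{1/1000}\qquad\text{and}\qquad s(m)=\gamma(m)^3p^{-1/\ell}.
\end{equation}

\begin{definition}\label{def:split}
Let $|U|=m$, $\gamma=\gamma(m)$ and $s=s(m)$. A partition $U=X\cup Y\cup Z$ is a \emph{split} of $U$ if
\[\mu:=\min\{|Y|,|Z|\}\ge\gamma^2m/2\qquad\text{and}\qquad|X|\le2\gamma\mu.\]
An oriented graph \emph{respects} the split if its set of arcs from $Y$ to $Z$ is empty when $s<60$, and is $s$-thin on $U$ when $s\ge60$.
\end{definition}

\begin{prop}\label{prop:split}
With high probability, for every $U\subset[n]$ with $|U|\ge\gamma_0^{-1000}\lambda/p$, every $\Ck$-free orientation of $G[U]$ respects some split of $U$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps<1/2$, let $K$ be large in terms of $\eps$, and put $m_1=K\lambda/p$. Proposition~\ref{prop:rough} with $\gamma=\eps/(20K)$ gives $C_1=C_1(\eps)$ such that
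\begin{equation}\label{eq:leaf}
\log\xi_m\le(\eps\lambda+C_1d)m\qquad\text{for }m\le m_1.
\end{equation}
If $n\le m_1$ we are done by Markov's inequality, so assume $n>m_1$.

A \emph{decomposition} is a rooted binary tree, labelled by vertex sets, of the following form. The root is $[n]$. A node $U$ with $|U|>m_1$ has children $X\cup Y$ and $X\cup Z$ for some split of $U$, and all other nodes are leaves. By Proposition~\ref{prop:split}, with high probability every $\Ck$-free orientation of $G$ respects all the splits of some decomposition. Every leaf has at least $\lambda/p$ vertices, since $\gamma(m)^2m/2\ge\lambda/p$.

\emph{The size of a decomposition.} Fix a decomposition with leaves $L_1,\dots,L_r$, and let $N=\sum|L_i|$. Write $X_U$, $\mu_U$, $\gamma_U$, $s_U$ for the parameters at an internal node $U$. The smaller child of $U$ has between $\mu_U$ and $2|U|/3$ vertices, and it is covered by the leaves below it. Charging $U$ to the vertices of these leaves, we obtain
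\[\sum_U\mu_U\sqrt{\gamma_U}\le N\sum_{i\ge0}\big((3/2)^iK\big)^{-1/2000}\le\eps N/2.\]
Since $N-n=\sum_U|X_U|\le\sum_U\mu_U\sqrt{\gamma_U}$, it follows that $N\le(1+\eps)n$, and that the sum above is at most $\eps n$. If $s_U\ge60$, then using $x\log(e\lambda/x)\le\lambda$ for $x=p^{-1/\ell}$ we get
\[\tau(s_U,|U|)\le14\gamma_U\mu_U\lambda\big(1+1003\log(1/\gamma_U)\big)\le\lambda\mu_U\sqrt{\gamma_U}.\]
Therefore
\begin{equation}\label{eq:thincost}
\sum_{U:\,s_U\ge60}\tau(s_U,|U|)\le\eps\lambda n.
\end{equation}

A decomposition is determined by its shape and its sequence of leaves. Given $N$, there are at most $4^N$ shapes and $2^N$ sequences of leaf sizes, and then at most $\prod_i\binom n{|L_i|}\le(enp)^N$ sequences of leaves. So the number of decompositions is at most
\begin{equation}\label{eq:trees}
\exp\big((1+\eps)n\log(np)+O(n)\big).
\end{equation}

\emph{Overlapping leaves.} For $X\subset[n]$ and $|X|\le m\le n$, let $\zeta_m(X)$ be the conditional expectation of $D(G[L])$ given $G[X]$, where $L$ is any $m$-set containing $X$. Its mean is $\xi_m$. Since $\binom nx\le(np)^xe^{1/p}$, Markov's inequality shows that
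\begin{equation}\label{eq:zeta}
\zeta_m(X)\le\xi_m(np)^{|X|}e^{2m}
\end{equation}
holds for all $X$ and all $m\ge\lambda/p$, except with probability $\sum_{m\ge\lambda/p}(m+1)e^{-m}=o(1)$.

For a fixed decomposition, let $X_i=L_i\cap(L_1\cup\dots\cup L_{i-1})$, so that $\sum|X_i|=N-n\le\eps n$. Let $D_i=D(G[L_i])$ if~\eqref{eq:zeta} holds for $X=X_i$ and $m=|L_i|$, and let $D_i=0$ otherwise. The graph $G[L_1\cup\dots\cup L_{i-1}]$ determines $D_1,\dots,D_{i-1}$, and the only part of $G[L_i]$ that it reveals is $G[X_i]$. Thus, by~\eqref{eq:leaf},
\begin{equation}\label{eq:leaves}
\Ex\Big[\prod_iD_i\Big]\le\prod_i\xi_{|L_i|}(np)^{|X_i|}e^{2|L_i|}\le\exp\big(2(\eps\lambda+C_1d+2)n+\eps n\log(np)\big).
\end{equation}

\emph{Counting.} A pair of vertices that lies in no leaf has one end in $Y$ and the other in $Z$ for the split at some node. Assign it to one such node. An orientation respecting the decomposition is determined by its restrictions to the leaves and, for each internal node $U$, its arcs from $Y$ to $Z$ on the pairs assigned to $U$. Let $Q_U$ be the number of possibilities for this last set. Then $Q_U=1$ if $s_U<60$, and otherwise $\Ex[Q_U]\le e^{\tau(s_U,|U|)}$ by Lemma~\ref{lem:thin}. The variables $Q_U$ are independent of each other and of $\prod_iD_i$.

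With high probability, $D(G)$ is at most the sum of $\prod_iD_i\prod_UQ_U$ over all decompositions. By~\eqref{eq:thincost}, \eqref{eq:trees} and~\eqref{eq:leaves}, this sum has expectation at most
\[\exp\big((1+5\eps)n\log(np)+O(C_1nd)\big).\]
Markov's inequality completes the proof, after rescaling $\eps$.
\end{proof}

\section{Finding paths of a given length}

In a digraph, we say that $P$ \emph{$g$-expands into} $Z$ if $|N^+(S)\cap Z|\ge g|S|$ for every small $S\subset P$. To \emph{peel $P$ against $Z$} is to delete from $P$, one after another, small sets that violate this inequality, until none is left. What remains $g$-expands into $Z$, and the arcs from the deleted vertices to $Z$ form a $g$-thin set. The latter is true at every moment, even if $Z$ shrinks during the process.

The next lemma is proved by the tree embedding method of Friedman and Pippenger~\cite{FP}, in the form due to Haxell~\cite{Ha}. Directed and coloured versions of that method appear in~\cite{GMS,LX}. We give the proof of the variant we need.

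\begin{lemma}\label{lem:paths}
Let $\vec H_1,\dots,\vec H_t$ be digraphs, and suppose that $Z_{i-1}$ $g_i$-expands into $Z_i$ in $\vec H_i$ for $1\le i\le t$. Suppose that there are at most $q$ distinct \emph{types} $\theta_i=(\vec H_i,Z_{i-1},Z_i,g_i)$, and that $g_i\ge12q$ and $g_i\sigma\ge6t$ for all $i$. Then for every $u_0\in Z_0$ there are at least
\[\frac{g_t}2\min\Big\{\sigma,\ \prod_{i<t}\frac{g_i}{6q}\Big\}\]
vertices $u_t$ that end a sequence of distinct vertices $u_0,\dots,u_t$ with $u_i\in Z_i$ and $u_{i-1}u_i\in\vec H_i$ for all $i\ge1$.
\end{lemma}

\begin{proof}
Let $b_i=\min\{\lceil g_i/6q\rceil,\sigma\}$, so that $g_i\ge3qb_i$. Put $n_{t-1}=\min\{\sigma,\prod_{i<t}b_i\}$ and $n_{i-1}=\lceil n_i/b_i\rceil$ for $1\le i<t$. Then $n_0=1$, so there is a rooted tree with $n_i$ vertices at depth $i$ in which each vertex at depth $i-1$ has at most $b_i$ children. Either $\sigma=1$ or all $b_i\ge2$, so this tree has at most $2n_{t-1}+t\le M:=2\sigma+t$ vertices.

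A \emph{slot} is a pair $x=(u,\theta_i)$ with $u\in Z_{i-1}$. Put $N(x)=N^+_{\vec H_i}(u)\cap Z_i$ and $b(x)=b_i$, and for a set $X$ of slots put $N(X)=\bigcup_{x\in X}N(x)$ and $b(X)=\sum_{x\in X}b(x)$. Some type contributes at least $b(X)/q$ to $b(X)$, and $g_i\sigma\ge3M$ for all $i$. Hence
\begin{equation}\label{eq:slots}
|N(X)|\ge3b(X)\qquad\text{whenever }b(X)\le M.
\end{equation}

We embed the tree one vertex at a time, sending the root to $u_0$. A vertex at depth $i$ whose parent was sent to $u$ will be placed in $N(x)$ for $x=(u,\theta_i)$, and we then say that it uses $x$. Let $J$ be the current image, and let $c(x)$ be the number of vertices that have used $x$. We maintain that
\[\phi(X):=|N(X)\setminus J|-\sum_{x\in X}\big(b(x)-c(x)\big)\ge0\qquad\text{whenever }b(X)\le M.\]
This holds initially by~\eqref{eq:slots}. Call $X$ \emph{tight} if $b(X)\le M$ and $\phi(X)=0$. By~\eqref{eq:slots}, a tight set has $b(X)\le M/2$. Since $\phi$ is submodular, it follows that unions of tight sets are tight.

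Suppose that the next vertex must use $x$, so that $c(x)<b(x)$. Let $X^*$ be the union of all tight sets not containing $x$. Then $b(X^*\cup\{x\})\le M/2+\sigma\le M$, so $\phi(X^*\cup\{x\})\ge0$, and therefore there is $w\in N(x)\setminus(J\cup N(X^*))$. Place the vertex at $w$. The value $\phi(X)$ drops, by one, only if $x\notin X$ and $w\in N(X)$, and no such $X$ was tight. So the whole tree can be embedded.

The $n_{t-1}$ vertices at depth $t-1$ form a small set, and so they have at least $g_tn_{t-1}$ out-neighbours in $Z_t$. We have $g_tn_{t-1}\ge6t$, because either $n_{t-1}=\sigma$ or $n_{t-1}\ge2^{t-1}$. Thus at most $2n_{t-1}+t\le g_tn_{t-1}/2$ of these out-neighbours lie in the tree, and each of the others can serve as $u_t$.
\end{proof}

\section{Extending orientations with no cut}\label{sec:extend}

In this section we prove Proposition~\ref{prop:rough}. The number $\gamma\le\gamma_0$ is arbitrary, and $g=\gamma^{20}pm$.

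\begin{definition}
A \emph{$\gamma$-cut} of an oriented graph on $m$ vertices is a pair $(Y,Z)$ of vertex sets, not necessarily disjoint, such that the arcs from $Y$ to $Z$ form a $g$-thin set,
\[\mu:=\min\{|Y|,|Z|\}\ge\gamma^2m\qquad\text{and}\qquad|Y|+|Z|\ge m-\gamma\mu.\]
\end{definition}

In the next two lemmas, $\vec H$ is an oriented graph with no $\gamma$-cut on a set $V$ of size $m\ge\gamma^{-30}d/p$. We write $R(u)$ for the set of ends of paths of length $\ell$ starting at $u$, and we put $r=\gamma^{-4}/p$.

\begin{lemma}\label{lem:reach}
If $Z\subset V$ and $|Z|\ge\gamma^2m$, then at least $\min\{|Z|+\gamma^3m,(1-2\gamma)m\}$ vertices $u$ satisfy $|R(u)\cap Z|\ge r$.
\end{lemma}

\begin{proof}
Let $Z^0=Z$, and let $Z^{i+1}$ be what remains after peeling $V$ against $Z^i$ with parameter $g$. Since $(V\setminus Z^{i+1},Z^i)$ is not a $\gamma$-cut, induction gives
\[|Z^i|\ge\min\{|Z|+i\gamma^3m,\ (1-\gamma^2)m\}.\]
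Let $t=\lceil\gamma^{-3}\rceil$. If $\ell\le t$, we use the sequence $Z^\ell,\dots,Z^0$.

If $\ell>t$, start with $W=Z^t$ and peel $W$ against its own current value. If the deleted set $Y$ ever reached size $\gamma m$, then at the first such moment $(Y,W)$ would be a $\gamma$-cut. So we end with a set $W\subset Z^t$ of size at least $(1-2\gamma)m$ that $g$-expands into itself. We use the sequence $W,\dots,W,Z^{t-1},\dots,Z^0$ with $\ell$ steps.

In both cases there are at most $q=2\gamma^{-3}$ types. Moreover, $g/6q\ge\gamma^{-6}p^{-1/\ell}$ and $g\sigma\ge\gamma^{-10}\max\{k,1/p\}$. By Lemma~\ref{lem:paths}, each $u$ in the first set of the sequence satisfies $|R(u)\cap Z|\ge\frac12\min\{g\sigma,(g/6q)^\ell\}\ge r$.
\end{proof}

\begin{lemma}\label{lem:vertex}
Join a new vertex $v$ to each vertex of $V$ independently with probability $p$, and consider the orientations of the new edges that create no $\Ck$ through $v$.
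\begin{enumerate}[$(i)$]
\item Their expected number is at most $e^{3\gamma pm}$.
\item The expected number with $|N^+(v)|,|N^-(v)|\ge pm/100$ is at most $e^{-\gamma^3pm/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $T\subset V$, let
\[Z_T=V\setminus\bigcup_{u\in T}R(u)\qquad\text{and}\qquad B_T=\{u\in V:|R(u)\cap Z_T|<r\}.\]
Given an orientation, start with $T=\emptyset$ and add to $T$ a vertex of $N^+(v)\setminus B_T$ for as long as one exists. Each addition removes at least $r$ vertices from $Z_T$. So at the end
\[|T|\le\gamma^4pm,\qquad T\subset N^+(v)\subset B_T\qquad\text{and}\qquad N^-(v)\subset Z_T.\]

Fix $T$, and let $x,y\in\{1,e\}$. The expected sum of $x^{|N^+(v)|}y^{|N^-(v)|}$ over the orientations satisfying these inclusions is at most
\[(xp)^{|T|}\prod_{u\notin T}\big(1-p+px\mathbf 1_{u\in B_T}+py\mathbf 1_{u\in Z_T}\big)\le(e^2p)^{|T|}\exp\big(p(x|B_T|+y|Z_T|-m)\big).\]
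By Lemma~\ref{lem:reach}, either $|B_T|+|Z_T|\le(1-\gamma^3)m$, or one of $B_T$ and $Z_T$ has size at most $2\gamma m$. In the first case, $x=y=1$ bounds the exponential by $e^{-\gamma^3pm}$. In the second, the same choice bounds it by $e^{2\gamma pm}$, which suffices for $(i)$. For $(ii)$ in the second case, give weight $e$ to the smaller set and weight $1$ to the other. Each orientation in $(ii)$ is then counted at least $e^{pm/100}$ times, and $e^{2e\gamma pm-pm/100}\le e^{-\gamma^3pm}$. Finally, \eqref{eq:sum} gives
\[\sum_{|T|\le\gamma^4pm}(e^2p)^{|T|}\le(e^3\gamma^{-4})^{\gamma^4pm}\le e^{\gamma^3pm/2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rough}]
Let $f(m)=\exp(20\gamma pm^2+\gamma^{-30}dm)$. We prove $\xi_{m+1}\le f(m+1)$ by induction. If $pm<\gamma^{-30}d$, this follows from $\xi_{m+1}\le(1+p)^{\binom{m+1}2}$. Otherwise, let $v$ be the last vertex, and let $\vec H$ be the orientation on the set $V$ of the other $m$ vertices. By Lemma~\ref{lem:vertex}$(i)$, the orientations in which $\vec H$ has no $\gamma$-cut contribute at most $f(m)e^{3\gamma pm}\le f(m+1)/2$.

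Now fix a pair $(Y,Z)$ with the sizes of a $\gamma$-cut. Let $I=Y\cap Z$ and $X=V\setminus(Y\cup Z)$, so that $|X|\le|I|+\gamma\mu$, and write $\tau=\tau(g,m)$. We claim that the expected number of $\Ck$-free $\vec H$ for which $(Y,Z)$ is a $\gamma$-cut is at most
\begin{equation}\label{eq:cutcount}
f(m)\exp(\tau-\gamma^4pm^2).
\end{equation}

Suppose first that $|I|\le\gamma\mu$, and let $y=|Y\setminus I|$ and $z=|Z\setminus I|$. Then $|X\cup I|\le3\gamma\mu$ and $yz\ge\mu m/8$. We specify the orientations on $Y\setminus I$ and on $Z\setminus I$, the thin set of arcs from the former to the latter, and the orientations of all edges meeting $X\cup I$. These choices involve disjoint sets of pairs, so the expected number is at most
\[f(y)f(z)e^\tau e^{3\gamma p\mu m}\le f(m)\exp(\tau-2\gamma p\mu m),\]
which is at most~\eqref{eq:cutcount}.

Suppose next that $|I|>\gamma\mu$, and fix $A\subset I$ of size $a=\lceil\gamma^3m\rceil$. We specify the orientation on $V\setminus A$, the thin set $F$ of arcs from $Y$ to $Z$ that meet $A$, and the orientations of the edges between $A$ and $X$. This determines $\vec H$, because every other edge meeting $A$ has a direction that leads from $Y$ to $Z$. Moreover, every edge between $A$ and $I\setminus A$ must carry an arc of $F$. By~\eqref{eq:avoid} and Lemma~\ref{lem:thin}, the expected number is at most
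\[f(m-a)\exp\big(\tau-pa(|I|-a)+pa|X|\big)\le f(m)\exp(\tau-18\gamma pam),\]
which is again at most~\eqref{eq:cutcount}.

There are at most $4^m$ pairs $(Y,Z)$, and the edges at $v$ contribute a factor of at most $e^{pm}$. Since $4^me^{pm+\tau}\le\exp(\gamma^5pm^2)$, the orientations in which $\vec H$ has a $\gamma$-cut contribute at most $f(m)/2$. This completes the induction.
\end{proof}

\section{Turning cuts into splits}\label{sec:split}

In this section we prove Proposition~\ref{prop:split}. For a set $U$ of size $m\ge\gamma_0^{-1000}\lambda/p$, let $\gamma$ and $s$ be as in~\eqref{eq:gamma}, so that $pm=\gamma^{-1000}\lambda$. Put
\[a=\lceil\gamma^4m\rceil,\qquad g=\gamma^{20}pm\qquad\text{and}\qquad h=\gamma^9pm,\]
and note that $\sigma\le a$. The following lemma collects the properties of $G$ that we need.

\begin{lemma}\label{lem:props}
With high probability, the following hold for every such $U$ and every $\Ck$-free orientation $\vec G$ of $G[U]$.
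\begin{enumerate}[$(i)$]
\item Every set of $t\ge m/3$ vertices of $U$ spans at least $pt^2/4$ edges.
\item If $S,T\subset U$ are disjoint and $|S|,|T|\ge a$, then the sets of arcs from $S$ to $T$ and from $T$ to $S$ are not both $h$-thin.
\item If $A\subset U$ has size $a$, and each of its vertices has at least $pm/100$ in-neighbours and at least $pm/100$ out-neighbours in $U\setminus A$, then $\vec G-A$ has a $\gamma$-cut.
\item Let $A,Z\subset U$ be disjoint with $|A|=a$, and suppose that the set $F$ of arcs from $A$ to $Z$ is $g$-thin. For $v\in A$, let $R_v$ be the set of vertices of $Z$ reached from $v$ by a path of length $k-1$ that starts with an arc of $F$ and then stays in $U\setminus A$. Then $|R_v|<\gamma^{13}m$ for some $v\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $(4enp)^m\le\exp(3\gamma^{1000}pm^2)$ ways to choose $U$ and two of its subsets. It therefore suffices to show that, for fixed sets, each statement fails with probability at most $\exp(-\gamma^{20}pm^2)$. Indeed, the total failure probability is then $O(\sum_{m\ge\lambda/p}e^{-m})=o(1)$.

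For $(i)$, use Chernoff's inequality. For $(ii)$, apply~\eqref{eq:avoid} to the union of the two thin sets. By Lemma~\ref{lem:thin}, the failure probability is at most
\[\exp\big(2\tau(h,m)-pa^2\big)\le\exp(-\gamma^8pm^2/2).\]

Proposition~\ref{prop:rough}, applied with $\gamma^{19}$ in place of $\gamma$, gives $\xi_{m-a}\le\exp(\gamma^{18}pm^2)$. For $(iii)$, expose $G[U\setminus A]$, fix a $\Ck$-free orientation of it with no $\gamma$-cut, and apply Lemma~\ref{lem:vertex}$(ii)$ independently to each vertex of $A$. The expected number of orientations violating $(iii)$ is at most
\[\xi_{m-a}(1+p)^{a^2}\exp\big(-a\gamma^3p(m-a)/2\big)\le\exp(-\gamma^7pm^2/8).\]

For $(iv)$, the sets $R_v$ are determined by $F$ and $\vec G-A$. An arc from $R_v$ to $v$ would close a copy of $\Ck$, so every edge between $v$ and $R_v$ carries an arc of $F$. By~\eqref{eq:avoid} and Lemma~\ref{lem:thin}, the failure probability is at most
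\[\xi_{m-a}\exp\big(\tau(g,m)-pa\gamma^{13}m\big)\le\exp(-\gamma^{17}pm^2/2).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Assume that $(i)$--$(iv)$ hold, and fix $U$ and $\vec G$.

By $(i)$, fewer than $m/3$ vertices have out-degree below $pm/50$, and the same is true of in-degrees. Select each of the remaining vertices, of which there are at least $m/3$, independently with probability $1/8$. By Markov's inequality, a selected vertex has at least half of its out-neighbours and half of its in-neighbours unselected with probability at least $1/2$. So for some outcome there are at least $m/48$ such vertices, and any $a$ of them satisfy the hypothesis of $(iii)$. We obtain $Y_0,Z_0\subset U$ such that the arcs from $Y_0$ to $Z_0$ form a $g$-thin set,
\[\mu_0:=\min\{|Y_0|,|Z_0|\}\ge\gamma^2(m-a)\qquad\text{and}\qquad|Y_0|+|Z_0|\ge m-a-\gamma\mu_0.\]

By $(ii)$, a set whose internal arcs are $h$-thin has fewer than $2a$ vertices. This applies to $Y_0\cap Z_0$, and we put $Y_1=Y_0\setminus Z_0$. It also applies to the vertices deleted when a set is peeled, with parameter $h$, against a fixed copy of itself. Hence there are $Z_2\subset Z_1\subset Z_0$ with $|Z_0\setminus Z_2|<4a$ such that $Z_2$ $h$-expands into $Z_1$ and $Z_1$ $h$-expands into $Z_0$. We also record the following consequence of $(ii)$.
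\begin{itemize}
\item[$(*)$] If $S\subset Z_0$, $T\subset Y_1$, $|T|\ge a$, and the arcs from $S$ to $T$ are $h$-thin, then $|S|<a$.
\end{itemize}

It suffices to find $Y\subset Y_1$ and $Z\subset Z_2$, each missing at most $5a$ vertices, such that the arcs from $Y$ to $Z$ are as required by Definition~\ref{def:split}. Indeed, since $a\le3\gamma^2\mu_0$, we then have
\[\mu\ge\mu_0-9a\ge3\mu_0/4\ge\gamma^2m/2\qquad\text{and}\qquad|U\setminus(Y\cup Z)|\le\gamma\mu_0+17a\le2\gamma\mu.\]
Suppose that there are no such sets. We will find $A\subset Y_1$ of size $a$ such that, in the notation of $(iv)$ with $Z=Z_0$,
\begin{equation}\label{eq:goal}
|R_v|\ge\frac h2\cdot\frac{\gamma^3}{60p}\qquad\text{for all }v\in A.
\end{equation}
The right-hand side is at least $\gamma^{13}m$, so this contradicts $(iv)$.

Write $\ell=2t+j$ with $j\in\{1,2\}$. Our paths will end with $j$ \emph{final steps}, each with parameter $h$. These lead from a subset of $Z_2$ into $Z_1$ and then, if $j=2$, into $Z_0$.

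\medskip\noindent\emph{Case 1: $s\ge60$.} Start with $W_Y=Y_1$, $W_Z=Z_2$ and $A=\emptyset$. While $|W_Y|\ge2a$, perform any of the following operations that is available:
\begin{itemize}
\item if $|A|<a$, move a vertex from $W_Y$ to $A$;
\item discard from $A$ a vertex with fewer than $s$ out-neighbours in $W_Z$;
\item discard from $W_Y$ a small set $S$ with $|N^+(S)\cap W_Z|<s|S|$;
\item discard from $W_Z$ a small set $S$ with $|N^+(S)\cap W_Y|<h|S|$.
\end{itemize}
When the process stops we have $|W_Y|\ge a$, so $|Z_2\setminus W_Z|<a$ by $(*)$. The arcs from $Y_1\setminus(A\cup W_Y)$ to $W_Z$ are $s$-thin. If $|W_Y|<2a$, these two sets could serve as $Y$ and $Z$. So $|W_Y|\ge2a$ and no operation is available.

For $v\in A$, apply Lemma~\ref{lem:paths} with $q=5$ to the sequence $\{v\},W_Z,W_Y,W_Z,\dots,W_Z$, whose $2t+1$ steps have parameters alternating between $s$ and $h$, followed by the final steps. There are $\ell+1=k-1$ steps in total. The hypotheses hold because $h\ge s\ge60$, and because $p^{-1/\ell}\ge2$ gives $\sigma\ge2^\ell\ge\ell+1$.

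With $\delta=\gamma^3/30$, we have $s/30=\delta p^{-1/\ell}$ and $h/30\ge\delta^{-1}p^{-1/\ell}$. Among the first $\ell$ steps, $t+1$ have parameter $s$ and at least $t$ have parameter $h$. So the product in Lemma~\ref{lem:paths} is at least $\delta/p$, which gives~\eqref{eq:goal}.

\medskip\noindent\emph{Case 2: $s<60$.} Take a maximal matching among the arcs from $Y_1$ to $Z_2$. It has at least $5a$ arcs, since otherwise deleting its vertices would give $Y$ and $Z$. For a head $w$ of the matching, let $w^-$ be its tail. Define a digraph $\vec H$ on $Z_0$ by including $zw$ whenever $w$ is a head and $zw^-\in\vec G$.

Choose disjoint sets of heads $M_1$ and $M_2$, of sizes $3a$ and $2a$. In $\vec H$, peel $M_1$ against its own current value with parameter $h$. At the first moment when at least $a$ vertices had been deleted, at least $a$ would remain, contradicting $(*)$. So we obtain $W\subset M_1$ with $|W|\ge2a$ that $h$-expands into itself in $\vec H$. Peeling $M_2$ against $W$ and using $(*)$ again, we obtain $M\subset M_2$ of size $a$ that $h$-expands into $W$ in $\vec H$. Let $A=\{z^-:z\in M\}$.

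For $z\in M$, apply Lemma~\ref{lem:paths} with $q=5$ to the sequence $M,W,\dots,W$, with $t$ steps in $\vec H$, followed by the final steps in $\vec G$. The hypotheses hold because $h\ge\gamma^{-991}d$. Each resulting sequence lies in $Z_0$. Insert $w^-$ before every vertex $w$ that is reached by a step in $\vec H$, and put $v=z^-$ at the start. This gives a path in $\vec G$ of length $1+2t+j=k-1$ that meets $A$ only in $v$.

The product in Lemma~\ref{lem:paths} is $(h/30)^{t+j-1}$. If $\ell=1$, it equals $1$, which exceeds $\gamma^3/(60p)$ because $s<60$. If $\ell\ge2$, then $t+j-1\ge\ell/3$ and $h/30\ge(60\gamma^{-3})^3>p^{-3/\ell}$, so the product is at least $1/p$. Thus~\eqref{eq:goal} holds in this case too.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The first bound in Proposition~\ref{prop:lower} is a well-known count of acyclic orientations (see~\cite{GKKS} and~\cite[Proposition~2.2]{CKMM}). The second adapts the construction in~\cite[Section~2]{CKMM}. We include proofs because we need both uniformly in $k$ and $p$.

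\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $X_i$ be the number of neighbours of $i$ in $[i-1]$. Every acyclic orientation of $G[\{1,\dots,i-1\}]$ has at least $1+X_i$ acyclic extensions to $i$, obtained by inserting $i$ into a linear extension. So $\log D(G)\ge\sum_i\log(1+X_i)$. Since $\Ex[1/(1+X_i)]\le1/(ip)$, Jensen's inequality shows that this sum has mean at least $\log(p^nn!)\ge n\log(np)-n$. Its terms are independent, so its variance is at most $n(\log n)^2$. Chebyshev's inequality gives the first bound.

For the second, let
\[b=\min\Big\{n,\ \max\big\{k-1,\lfloor p^{-1-1/\ell}/2\rfloor\big\}\Big\},\]
and take $\lfloor n/b\rfloor$ disjoint intervals of length $b$ in $[n]$, called blocks. An edge is \emph{free} if it lies inside a block and belongs to no $k$-cycle of that block. Orient the free edges arbitrarily, and orient all other edges towards their larger end. Every directed cycle then lies in a block and uses a free edge, so no $\Ck$ is created.

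The expected number of edges inside blocks is $\nu\ge pbn/8\ge n\min\{np,d\}/64$, and with high probability there are at least $9\nu/10$ of them. Let $Q$ be the number of $k$-cycles inside blocks. It suffices to show that $kQ\le2\nu/3$ with high probability. If $b<k$ then $Q=0$. Otherwise $b\le p^{-1-1/\ell}/2$, and so $\Ex[kQ]\le\nu b^\ell p^{\ell+1}\le2^{-\ell}\nu$.

By passing to subsequences, we may assume that either $k\to\infty$ or $k$ is constant. In the first case Markov's inequality suffices. In the second, a $k$-cycle that shares an edge with a given different $k$-cycle has $i\le\ell$ new vertices and at least $i+1$ new edges, and $b^ip^{i+1}\le1$. Hence $\operatorname{Var}(Q)=O(\nu)$, and Chebyshev's inequality finishes the proof.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:asymp} gives the leading constant only when the term $n\log(np)$ dominates. We have not determined it in the other ranges. When $pk\gg\log(np)\gg1$ and $k=o(n)$, blocks of size $k-1$ give $\log_2D(G)\ge(1/2-o(1))pkn$, and it seems plausible that this is sharp. We have no candidate for the constant when $n/p^{1/(k-2)}$ dominates.

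It would also be interesting to know whether Theorem~\ref{thm:main} holds with $\eps=0$. Our proof loses this factor because the union bound in Lemma~\ref{lem:props} only applies to sets much larger than $\log(np)/p$.

\end{document}
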